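\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rad}{\mathrm{rad}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large outgoing solutions for NLS]{Large outgoing solutions for energy-subcritical nonlinear Schr\"odinger equations, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55}
\keywords{Nonlinear Schr\"odinger equation, outgoing waves, global well-posedness, scattering}

\begin{abstract}
We give a short proof of a theorem of Beceanu, Deng, Soffer and Wu on the defocusing equation
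$$
i\partial_tu+\Delta u=|u|^pu,\qquad (t,x)\in\R^{1+d},\quad d=3,4,5.
$$
If a radial function is in $H^1$ near the origin and in $H^s$ elsewhere, then its outgoing component generates a solution which is global and scatters forward in time, and its incoming component does so backward in time. The proof covers all $\frac12<s<1$ and all $\frac4{d-1}\le p<\frac4{d-2}$, so $s$ may lie below the critical index. We show that the outgoing component is, up to an $H^1$ error, a one-dimensional wave of positive frequency. A weighted $L^2$ bound for this wave then controls the energy directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns rough global solutions of the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=|u|^pu,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u:\R\times\R^d\to\C$, $d=3,4,5$, and $\frac4d<p<\frac4{d-2}$. If $u$ solves the equation, then so does
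\begin{equation}\label{scaling}
u_\lambda(t,x)=\lambda^{\frac2p}u(\lambda^2t,\lambda x),\qquad\lambda>0.
\end{equation}
The homogeneous Sobolev norm of the data which this symmetry preserves has the \emph{critical} order
$$
s_c=\frac d2-\frac2p\in(0,1).
$$
Solutions in $H^1$ conserve the mass $\|u(t)\|_{L^2}^2$ and the energy
$$
E(u(t))=\frac12\int|\nabla u(t,x)|^2\,dx+\frac1{p+2}\int|u(t,x)|^{p+2}\,dx.
$$

Let us recall what is known for data in $H^s$. The local theory for $s\ge s_c$ is due to Cazenave and Weissler \cite{CW}, and scattering in $H^1$ to Ginibre and Velo \cite{GV}. Below the energy space, the cubic equation on $\R^3$ was studied by Bourgain \cite{Bo} and by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. For that equation the whole range $s>s_c$ was reached by Dodson \cite{Do} for radial data, and recently by Su and Zhao \cite{SZ} for general data. When $s<s_c$ the problem is in general ill-posed \cite{CCT}, and the data must be selected in some way. One way is to choose them at random; see \cite{KMV,DLM,Sp} for the energy-critical equation.

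Beceanu, Deng, Soffer and Wu \cite{BDSW} found a deterministic selection. They consider radial functions with
\begin{equation}\label{Y}
\|f\|_{Y^s}:=\|\chi_{\le\varepsilon_0}f\|_{H^1(\R^d)}+\|(1-\chi_{\le\varepsilon_0})f\|_{H^s(\R^d)}<\infty,
\end{equation}
where $\chi_{\le\varepsilon_0}$ is a smooth cutoff to $|x|\le\varepsilon_0$. They split $f=f_++f_-$ into a modified outgoing and a modified incoming component, which also depend on a frequency threshold $N_0$; see Definition \ref{def:pm}. For $s$ close to $1$ and $p$ close to $\frac4{d-2}$, they prove that the solution with data $f_\pm$ is global and scatters as $t\to\pm\infty$. Their proof analyzes the oscillatory integrals defining $f_\pm$ in space and in frequency, derives a family of supercritical Strichartz estimates, builds a local theory for a perturbed equation, and closes a bootstrap which couples an energy estimate to a perturbed Morawetz estimate. The decomposition was applied to energy-supercritical equations in \cite{BDSW3}. Bai, Shen and Wu \cite{BSW} treated the energy-critical equation on $\R^3$ for $s>\frac56$, starting from the linear estimates of \cite{BDSW} and again coupling energy and Morawetz estimates.

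Our purpose is to prove the theorem of \cite{BDSW}, for the same components $f_\pm$, by a much shorter argument. The first step is a description of $f_+$ in one variable. Put $\nu=\frac{d-1}2$. Let $\Pi$ be the projection of $L^2(\R)$ onto positive frequencies. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$, and lift functions from $\R$ to $\R^d$ by
$$
\Lambda V(x)=\eta(|x|)\,|x|^{-\nu}\,V(|x|).
$$

\begin{prop}\label{prop:structure}
Let $d=3,4,5$, $0<s<1$, $\varepsilon_0=1$ and $N_0>0$. The map $f\mapsto f_+$ is bounded on the radial subspace of $H^s(\R^d)$. If $f$ is radial and satisfies \eqref{Y}, then
\begin{equation}\label{structure}
f_+=h+\Lambda\Pi\phi,\qquad \|h\|_{H^1(\R^d)}+\|\phi\|_{H^s(\R)}\lesssim_{N_0}\|f\|_{Y^s},
\end{equation}
where $h$ is radial and $\phi$ is supported in $[1,\infty)$.
\end{prop}

We evolve the frequencies of $\phi$ above a large number $N$ by the free flow \emph{on the line}, and lift the result to an approximate free wave $v$ on $\R^d$. This wave vanishes identically near the origin. Its part of frequency $M$ moves outward with speed about $M$, so integration in time against a decaying weight gains a whole derivative:
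\begin{equation}\label{key}
\big\||x|^{-2}\nabla v\big\|_{L^1_tL^2_x(\R^+\times\R^d)}\lesssim N^{-s}\|\phi\|_{H^s}.
\end{equation}
On the support of $v$, radial symmetry gives $|u|^p\lesssim N|x|^{-2}$ as long as the energy of $u-v$ is at most $N$. By \eqref{key}, this energy then changes by only $O(N^{\frac32-s})$ over all time, and hence it never reaches $N$. No space-time bound for $u$ enters this step. Afterwards the usual Morawetz inequality applies to $u$ itself. All of this is done for ordinary $H^1$ solutions, and the rough solution is obtained as their limit, so no new local theory is needed.

Several of the ideas come from earlier work. Incoming and outgoing waves were brought to the radial NLS by Tao \cite{Tao}. Related projections were expressed through the Hilbert transform by Killip, Tao, Visan and Zhang \cite{KTV,KVZ}, and outgoing data for the radial wave equation were studied by Beceanu and Soffer \cite{BS}. The non-stationary phase argument behind \eqref{key} is the familiar one of Enss's method \cite{En}. The splitting at a large frequency is Bourgain's \cite{Bo}, and the modified energy \eqref{modE} is that of \cite{BDSW}, with our $v$ in place of the free solution. Weighted bounds for a rough radial free wave are used in \cite{KMV,DLM}, and Spitz \cite{Sp} used $L^1_t$ bounds for a random free wave to control the energy without a Morawetz estimate. Estimating differences of solutions only in $L^2$ is Kato's device \cite{Ka}. Combining the Morawetz inequality with radial decay is classical, and is also done in \cite{BDSW}.

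We now state the main result. For a time interval $I$ let
$$
X(I)=L^k_tL^{p+2}_x(I\times\R^d),\qquad k=\frac{2p(p+2)}{4-(d-2)p}.
$$

\begin{thm}\label{thm:main}
Let $d=3,4,5$, and
\begin{equation}\label{range}
\frac12<s<1,\qquad \frac4{d-1}\le p<\frac4{d-2}.
\end{equation}
Let $\varepsilon_0,N_0,A>0$, and let $f$ be radial with $\|f\|_{Y^s}\le A$. For either choice of sign, the problem \eqref{NLS} with $u_0=f_\pm$ has a unique solution
$$
u\in C(\R^\pm;H^s(\R^d))\cap X(\R^\pm).
$$
There is $u^\pm\in H^s(\R^d)$ such that
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\big\|u(t)-e^{it\Delta}u^\pm\big\|_{H^1(\R^d)}=0.
\end{equation}
The solution depends continuously on the data in $H^s$: if $\tilde f$ satisfies the same hypotheses and $\tilde u$ is the solution with data $\tilde f_\pm$, then
\begin{equation}\label{holder}
\sup_{t\in\R^\pm}\|u(t)-\tilde u(t)\|_{H^s}\lesssim\|f_\pm-\tilde f_\pm\|_{H^s}^{1-s}\lesssim\|f-\tilde f\|_{H^s}^{1-s},
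\end{equation}
with constants depending only on $d,p,s,\varepsilon_0,N_0$ and $A$.
\end{thm}

\begin{remark}
Some comments on the statement follow.
\begin{itemize}
\item[(1)] This contains the main theorem of \cite{BDSW}, whose parameters can be taken to be $p_1(d)=\frac4{d-1}$ and any $s_0\in(\frac12,1)$. The condition on $p$ says that $\frac12\le s_c<1$. There is no restriction on the size $A$.

\item[(2)] In \cite{BDSW} the threshold $N_0$ is chosen large in terms of $f$, and in \cite{BSW} it equals $1$. Here it is arbitrary.

\item[(3)] Continuity is understood for the $H^s$ distance between data on which the norm \eqref{Y} stays bounded. Some such bound is needed when $s<s_c$. Indeed, $f_\pm=\frac12f$ if $f$ is supported in $|x|\le\varepsilon_0$, and concentrated data of this kind cause the norm inflation of \cite{CCT}, for instance when $d=3$.

\item[(4)] From the theory of \eqref{NLS} we use only the Strichartz estimates, global existence in $H^1$, and the Lin--Strauss inequality. From \cite{BDSW} we take the definition of $f_\pm$, and none of the estimates.
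\end{itemize}
\end{remark}

\textbf{Organization of the paper.} Section 2 fixes notation and lists the classical tools. Section 3 recalls the incoming/outgoing components and proves Proposition \ref{prop:structure}. The estimate \eqref{key} is proved in Section 4, and Theorem \ref{thm:main} in Section 5.

\section{Preliminaries}

\subsection{Some notation}
The relation $a\lesssim b$ means $a\le Cb$, where $C$ may always depend on $d,p,s$. We set $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$,
$$
F(u)=|u|^pu,\qquad \langle f,g\rangle=\operatorname{Re}\int_{\R^d}f\bar g\,dx .
$$
A radial function is also regarded as a function of $r=|x|$, and $H^\gamma_\rad$ is the radial subspace of $H^\gamma(\R^d)$. Solutions are understood through the Duhamel formula.

As in \cite{BDSW}, $\chi_{\le a}(x)=\chi_{\le1}(x/a)$ is a real smooth radial cutoff, equal to $1$ for $|x|\le a$ and to $0$ for $|x|\ge\frac{101}{100}a$, and $\chi_{\ge a}=1-\chi_{\le a}$. On $\R^d$ we use $\hat g(\xi)=\int e^{-2\pi ix\cdot\xi}g(x)\,dx$, and $P_{\le a},P_{\ge a}$ are the multipliers with symbols $\chi_{\le a},\chi_{\ge a}$. On the line we write $D=-i\partial_r$. Thus $\Pi=1_{(0,\infty)}(D)$, and
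\begin{equation}\label{Pi}
\Pi U(r)=\frac12U(r)+\frac i{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{U(y)}{r-y}\,dy .
\end{equation}

\subsection{Some basic lemmas}

\begin{lem}\label{lem:radial}
Let $d\ge3$.
\begin{itemize}
\item[(a)] The map $g\mapsto r^\nu g$ is an isomorphism from $H^1_\rad$ onto $H^1_0(0,\infty)$.
\item[(b)] The map $\Lambda:H^\gamma(\R)\to H^\gamma_\rad$ is bounded for $\gamma\ge0$. The map $g\mapsto\eta r^\nu g$ is bounded from $H^\gamma_\rad$ to $H^\gamma(\R)$ for $0\le\gamma\le1$.
\item[(c)] {\rm(Strauss \cite{St})} If $g\in H^1_\rad$, then $|x|^\nu|g(x)|\lesssim\|g\|_{L^2}^{1/2}\|\nabla g\|_{L^2}^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Radial functions in $C_c^\infty(\R^d\setminus\{0\})$ are dense in $H^1_\rad$. For $g=r^{-\nu}U$ we have
\begin{equation}\label{Lap}
\Delta g=r^{-\nu}\big(U''-\nu(\nu-1)r^{-2}U\big).
\end{equation}
So on this dense set $\|g\|_{H^1}^2$ is a constant multiple of
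$$
\int_0^\infty\big(|U|^2+|U'|^2+\nu(\nu-1)r^{-2}|U|^2\big)\,dr,
$$
and (a) follows from $\nu\ge1$ and Hardy's inequality. Part (b) follows from the product rule for integer $\gamma$, and then by interpolation. For (c), use $r^{2\nu}|g(r)|^2\le2\int_r^\infty|g||g'|y^{d-1}\,dy$.
\end{proof}

In the rest of this section $p$ is as in \eqref{range}. Let $q=\frac{4(p+2)}{dp}$, so that $(q,p+2)$ is an admissible pair. Since $0<4-(d-2)p\le p$, we have
\begin{equation}\label{exponents}
2<q<p+2,\qquad 2(p+2)\le k<\infty,\qquad \frac1{q'}=\frac pk+\frac1q .
\end{equation}

The first assertion below is the standard $H^1$ theory \cite{Ka,Ca}. The second is the inequality of Lin and Strauss \cite{LS}; for this form of it see, e.g., \cite[Proposition 6.1]{Mu}.

\begin{lem}\label{lem:H1}
For $u_0\in H^1_\rad$, the problem \eqref{NLS} has a global radial solution
$$
u\in C(\R;H^1)\cap C^1(\R;H^{-1})\cap L^q_{\mathrm{loc}}(\R;W^{1,p+2}),
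$$
which conserves mass and energy. It satisfies
\begin{equation}\label{Morawetz}
\int_0^\infty\!\!\int_{\R^d}\frac{|u|^{p+2}}{|x|}\,dx\,dt\lesssim\sup_{t\ge0}\|u(t)\|_{\dot H^{1/2}}^2 .
\end{equation}
\end{lem}

\subsection{The linear Schr\"odinger equation}
On $I\times\R^d$ define
$$
S(I)=L^\infty_tL^2_x\cap L^q_tL^{p+2}_x,\qquad S'(I)=L^1_tL^2_x+L^{q'}_tL^{(p+2)'}_x .
$$
The Strichartz estimate (see \cite{Ca}) states that a solution of $i\partial_tz+\Delta z=G$ obeys
\begin{equation}\label{Str}
\|z\|_{S(I)}\lesssim\|z(t_0)\|_{L^2}+\|G\|_{S'(I)},\qquad t_0\in I .
\end{equation}
By \eqref{exponents} and H\"older's inequality,
\begin{equation}\label{Holder}
\big\||b|^pz\big\|_{S'(I)}\le\|b\|_{X(I)}^p\|z\|_{L^q_tL^{p+2}_x(I\times\R^d)} .
\end{equation}

\begin{lem}\label{lem:absorb}
Let $z\in L^q_{\mathrm{loc}}(\R^+;L^{p+2})$ solve $i\partial_tz+\Delta z=G$ with $z(0)\in L^2$. Suppose that $|G|\le|b|^p|z|+|H|$, where $\|b\|_{X(\R^+)}\le B$ and $H\in L^1_tL^2_x$. Then
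$$
\|z\|_{S(\R^+)}\lesssim_B\|z(0)\|_{L^2}+\|H\|_{L^1_tL^2_x}.
$$
\end{lem}

\begin{proof}
Divide $[0,T]$ into at most $1+(B/\delta)^k$ intervals $I_j=[t_j,t_{j+1}]$ with $\|b\|_{X(I_j)}\le\delta$. By \eqref{Str} and \eqref{Holder}, the norm $\|z\|_{S(I_j)}$ is finite and
$$
\|z\|_{S(I_j)}\lesssim\|z(t_j)\|_{L^2}+\delta^p\|z\|_{S(I_j)}+\|H\|_{L^1_tL^2_x}.
$$
For small $\delta$ the middle term is absorbed. Iterate in $j$ and let $T\to\infty$.
\end{proof}

\begin{cor}\label{cor:Lip}
If $u,\tilde u\in C(\R^+;L^2)$ are solutions of \eqref{NLS} whose norms in $X(\R^+)$ are at most $B$, then
$$
\|u-\tilde u\|_{S(\R^+)}\lesssim_B\|u(0)-\tilde u(0)\|_{L^2}.
$$
\end{cor}

\begin{proof}
We have $q\le k$ and $|F(u)-F(\tilde u)|\lesssim(|u|+|\tilde u|)^p|u-\tilde u|$. So Lemma \ref{lem:absorb} applies to $z=u-\tilde u$ with $H=0$.
\end{proof}

\section{The incoming/outgoing waves}

\subsection{Definitions}
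We recall the construction of \cite[Sections 3.1 and 5.1]{BDSW}. Let $\sigma=|\mathbb S^{d-2}|$ and
$$
J(r)=\int_0^{\frac\pi2}e^{2\pi ir\sin\theta}\cos^{d-2}\theta\,d\theta,\qquad
K(r)=\chi_{\ge2}(r)\Big[-\frac1{2\pi ir}+\frac{d-3}{(2\pi ir)^3}\Big].
$$

\begin{definition}\label{def:pm}
For radial $g$ put $G=|x|^{\nu-2}g$. The outgoing and incoming components of $g$ are
\begin{align*}
g_{out}(r)&=\sigma r^{2-\nu}\int_0^\infty\big(J(\rho r)-K(\rho r)\big)\hat G(\rho)\rho^{d-1}\,d\rho,\\
g_{in}(r)&=\sigma r^{2-\nu}\int_0^\infty\big(J(-\rho r)+K(\rho r)\big)\hat G(\rho)\rho^{d-1}\,d\rho .
\end{align*}
The modified components of a radial function $f$ are
$$
f_+=\tfrac12(f-g)+g_{out},\qquad f_-=\tfrac12(f-g)+g_{in},\qquad\text{where } g=P_{\ge N_0}(\chi_{\ge\varepsilon_0}f).
$$
\end{definition}

The constant $\sigma$ comes from polar coordinates and is left implicit in \cite{BDSW}. With it, Fourier inversion reads $g=g_{out}+g_{in}$, so that $f=f_++f_-$. The integrals converge absolutely for $g\in C_c^\infty(\R^d\setminus\{0\})$. The two lemmas below show that they define bounded operators on radial $L^2$ functions, and they are extended by continuity. Since $J(-r)=\overline{J(r)}$ and $K$ is purely imaginary,
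\begin{equation}\label{conj}
f_-=\overline{(\bar f)_+}.
\end{equation}

\subsection{Basic properties}
The outgoing component is given by an exact formula in physical space.

\begin{lem}\label{lem:formula}
There is $\ell\in C^\infty([0,\infty))$ with
\begin{equation}\label{ell}
|\ell(\lambda)|+\lambda|\ell'(\lambda)|\lesssim(1+\lambda)^{-2}
\end{equation}
such that $g_{out}=Tg+Lg$ for all radial $g\in C_c^\infty(\R^d\setminus\{0\})$, where
$$
Tg(r)=r^{-\nu}\Pi U(r),\quad U(y)=|y|^\nu g(|y|),\qquad Lg(r)=\int_0^\infty\ell(\lambda)\lambda^\nu g(\lambda r)\,d\lambda .
$$
\end{lem}

\begin{proof}
Let $G_1(y)=G(y,0,\dots,0)=y^{-2}U(y)$. Polar coordinates with $\xi_1=\rho\sin\theta$ give
$$
\sigma\int_0^\infty J(\rho r)\hat G(\rho)\rho^{d-1}\,d\rho=\int_{\xi_1>0}e^{2\pi ir\xi_1}\hat G(\xi)\,d\xi=\Pi G_1(r).
$$
For an even function $W$ and $r>0$, formula \eqref{Pi} becomes
$$
\Pi W(r)=\frac12W(r)+\frac i\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{W(\lambda r)}{1-\lambda^2}\,d\lambda .
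$$
Apply this to $G_1$ and to $U$. Since $\frac1{\lambda^2(1-\lambda^2)}=\frac1{1-\lambda^2}+\frac1{\lambda^2}$, we get
\begin{equation}\label{Jpart}
r^2\,\Pi G_1(r)=\Pi U(r)+\frac i\pi\int_0^\infty\lambda^{-2}U(\lambda r)\,d\lambda .
\end{equation}

Next, let $\kappa$ be the Fourier transform of $K(|\xi|)$ on $\R^d$. Removing the cutoff from $K$ changes it by an integrable function of compact support; note that the term $|\xi|^{-3}$ is present only when $d=4,5$. The Fourier transform of $|\xi|^{-1}$ is $\pi^{-\nu}\Gamma(\nu)|x|^{1-d}=\frac2\sigma|x|^{1-d}$. For $d=4,5$, that of $|\xi|^{-3}$ is a multiple of $|x|^{3-d}$. Hence
\begin{equation}\label{kappa}
\kappa(\lambda)=\frac i{\pi\sigma}\lambda^{1-d}+c\lambda^{3-d}+\kappa_0(\lambda),\qquad\kappa_0\in C^\infty([0,\infty)),
\end{equation}
for some constant $c$. Moreover $\kappa$ and $\kappa'$ decay rapidly at infinity, because $K(|\xi|)$ is smooth and its derivatives of order $m$ are $O(|\xi|^{-1-m})$. Parseval's identity gives $\int K(r|\xi|)\hat G(\xi)\,d\xi=\int\kappa(x)G(rx)\,dx$, that is,
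\begin{equation}\label{Kpart}
r^2\int_0^\infty K(\rho r)\hat G(\rho)\rho^{d-1}\,d\rho=\int_0^\infty\lambda^{d-3}\kappa(\lambda)U(\lambda r)\,d\lambda .
\end{equation}
By \eqref{Jpart} and \eqref{Kpart}, the stated formula holds with
$$
\ell(\lambda)=\frac i\pi\lambda^{-2}-\sigma\lambda^{d-3}\kappa(\lambda)=-\sigma c-\sigma\lambda^{d-3}\kappa_0(\lambda),
$$
where we used \eqref{kappa}. The first expression gives \eqref{ell} for $\lambda\ge1$, and the second for $\lambda\le1$.
\end{proof}

\begin{lem}\label{lem:bounded}
The operators $T$ and $L$ are bounded on $L^2_\rad$ and on $H^1_\rad$. Moreover,
\begin{equation}\label{Lsmooth}
\|Lg\|_{H^1}\lesssim\|g\|_{L^2}+\big\||x|^{-1}g\big\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
The $L^2$ bound for $T$ is that of $\Pi$. If $g\in H^1_\rad$, then $U\in H^1(\R)$ is even and $U(0)=0$. Thus $\Pi U\in H^1(\R)$ and $\Pi U(0)=\frac12U(0)=0$, and Lemma \ref{lem:radial}(a) gives the $H^1$ bound for $T$.

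For $L$ we may assume by density that $g\in C_c^\infty(\R^d\setminus\{0\})$. An integration by parts in $\lambda$ gives
$$
\partial_rLg(r)=-\int_0^\infty\lambda\,\big(\lambda^{\nu+1}\ell(\lambda)\big)'\;\frac{g(\lambda r)}{\lambda r}\,d\lambda .
$$
Since $\|\lambda^\nu g(\lambda\,\cdot)\|_{L^2}=\lambda^{-1/2}\|g\|_{L^2}$, Minkowski's inequality and \eqref{ell} yield
$$
\|Lg\|_{L^2}\lesssim\|g\|_{L^2}\int_0^\infty\frac{\lambda^{-1/2}\,d\lambda}{(1+\lambda)^2},\qquad
\|\partial_rLg\|_{L^2}\lesssim\big\||x|^{-1}g\big\|_{L^2}\int_0^\infty\frac{\lambda^{1/2}\,d\lambda}{(1+\lambda)^2}.
$$
Both integrals converge, and a point is removable for $H^1(\R^d)$. This proves the $L^2$ bound and \eqref{Lsmooth}. The $H^1$ bound follows by Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Boundedness on $H^s_\rad$ follows from the two lemmas by interpolation. Let $f_1=\chi_{\ge1}f$, so that $g=f_1-P_{\le N_0}f_1$ in Definition \ref{def:pm}. Let $\phi(r)=r^\nu f_1(r)$ for $r>0$ and $\phi(r)=0$ otherwise. Then $\phi$ is supported in $[1,\infty)$, and $\|\phi\|_{H^s}\lesssim\|f_1\|_{H^s}$ by Lemma \ref{lem:radial}(b). We have
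$$
h:=f_+-\Lambda\Pi\phi=\tfrac12\big(\chi_{\le1}f+P_{\le N_0}f_1\big)+Lg-TP_{\le N_0}f_1+\big(Tf_1-\Lambda\Pi\phi\big).
$$
Now $\|P_{\le N_0}f_1\|_{H^1}\lesssim_{N_0}\|f_1\|_{L^2}$ and $\||x|^{-1}f_1\|_{L^2}\le\|f_1\|_{L^2}$. So Lemma \ref{lem:bounded} gives the required $H^1$ bound for the first three terms. The last term is $r^{-\nu}Z(r)$, where
$$
Z=(1-\eta)\Pi\phi+\Pi\big[\phi(-\,\cdot)\big]\qquad\text{on }[0,\infty).
$$
In both summands $\Pi$ is evaluated at distance at least $\frac12$ from the support of its argument. The derivative of the kernel in \eqref{Pi} is integrable on $|r-y|\ge\frac12$. Young's inequality and the $L^2$ bound for $\Pi$ therefore give $\|Z\|_{H^1(0,\infty)}\lesssim\|\phi\|_{L^2}$. Also $Z(0)=0$, since the kernel is odd. Lemma \ref{lem:radial}(a) completes the proof.
\end{proof}

\section{Estimates on the outgoing linear flow}

Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Given $\phi$ and $N\ge1$, define
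\begin{equation}\label{defv}
V(t)=e^{it\partial_r^2}\psi(D/N)\phi,\qquad v=\Lambda V,\qquad R=(i\partial_t+\Delta)v .
\end{equation}
Then $v=0$ for $|x|\le\frac14$, and by \eqref{Lap}
\begin{equation}\label{R}
R=r^{-\nu}\big(2\eta'\,\partial_rV+\eta''V-\nu(\nu-1)r^{-2}\eta V\big).
\end{equation}

\begin{prop}\label{prop:linear}
Let $\frac12<s<1$, and let $\phi$ be supported in $[1,\infty)$ with $\|\phi\|_{H^s(\R)}\le1$. Then on $\R^+\times\R^d$, uniformly in $N\ge1$,
\begin{align}
\|v\|_{L^\infty_tH^s_x}+\big\||x|^\nu v\big\|_{L^\infty_{t,x}}&\lesssim1,\label{v1}\\
\big\||x|^{-2}\nabla v\big\|_{L^1_tL^2_x}+\|\nabla R\|_{L^1_tL^2_x}&\lesssim N^{-s},\label{v2}\\
\big\||x|^{-1}\nabla v\big\|_{L^2_{t,x}}&\lesssim N^{\frac12-s}.\label{v3}
\end{align}
\end{prop}

\begin{proof}
We have $\|V(t)\|_{H^s}\le1$, so \eqref{v1} follows from Lemma \ref{lem:radial}(b) and $H^s(\R)\subset L^\infty(\R)$.

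The function $\psi_0(\xi)=\psi(\xi)-\psi(\xi/2)$ is supported in $[1,4]$, and
$$
V=\sum_{M=N,2N,4N,\dots}V_M,\qquad V_M(t)=e^{it\partial_r^2}\psi_0(D/M)\phi .
$$
For $j=0,1,2$ we have $\partial_r^jV_M(t,r)=\int k_j(r-y)\phi(y)\,dy$, where
$$
k_j(z)=\frac{M^{j+1}}{2\pi}\int e^{iM(z\xi-Mt\xi^2)}(i\xi)^j\psi_0(\xi)\,d\xi .
$$
Suppose that $t\ge0$, $r\le\frac12+Mt$, $y\ge1$ and $z=r-y$. Then $\lambda:=2Mt-z\ge\frac12+Mt$. Write the phase as $M\lambda\Phi(\xi)$. The function $\Phi$ is quadratic, with $|\Phi'|\ge1$ and $|\Phi''|\le2$ on $[1,4]$. Three integrations by parts give
$$
|k_j(z)|\lesssim M^{j+1}(M\lambda)^{-3}\le(2Mt-z)^{-3}.
$$
By Young's inequality,
\begin{equation}\label{inside}
\|V_M(t)\|_{H^2(r<\frac12+Mt)}\lesssim(1+Mt)^{-2}.
\end{equation}
For $r\ge\frac12+Mt$ we use only $\|V_M(t)\|_{H^1(\R)}\lesssim M^{1-s}$ and $r^{-1}\lesssim(1+Mt)^{-1}$. Together with \eqref{inside}, this shows that for $a=1,2$,
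\begin{equation}\label{weighted}
\big\|r^{-a}\big(|V_M|+|\partial_rV_M|\big)\big\|_{L^2(\frac14,\infty)}+\|\partial_r^2V_M\|_{L^2(\frac14,\frac12)}\lesssim M^{1-s}(1+Mt)^{-a}.
\end{equation}
For $a=2$ the right side has $L^1_t$ norm $M^{-s}$, and for $a=1$ it has $L^2_t$ norm $M^{\frac12-s}$. Finally, \eqref{defv} and \eqref{R} give, for $r\ge\frac14$,
$$
r^\nu|\nabla v|\lesssim|V|+|\partial_rV|,\qquad
r^\nu|\nabla R|\lesssim r^{-2}\big(|V|+|\partial_rV|\big)+1_{r\le\frac12}|\partial_r^2V| .
$$
Summing \eqref{weighted} over $M$ proves \eqref{v2} and \eqref{v3}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reductions}
The map $g\mapsto g_{out}$ commutes with dilations. Hence the scaling \eqref{scaling} with $\lambda=\varepsilon_0$ replaces $(\varepsilon_0,N_0)$ by $(1,\varepsilon_0N_0)$, and we may take $\varepsilon_0=1$. By \eqref{conj} and the symmetry $u(t)\mapsto\overline{u(-t)}$, it suffices to treat $f_+$ and $t\ge0$. By Proposition \ref{prop:structure} the data then have the form
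\begin{equation}\label{data}
u_0=h+\Lambda\Pi\phi,\qquad \|h\|_{H^1_\rad}+\|\phi\|_{H^s(\R)}<A_1,\qquad\operatorname{supp}\phi\subset[1,\infty),
\end{equation}
where $A_1$ depends only on the parameters of the theorem. From now on implicit constants may depend on $A_1$, and space-time norms are taken on $\R^+\times\R^d$.

In the next two subsections we assume in addition that $\phi\in C_c^\infty(1,\infty)$. Then $u_0\in H^1_\rad$, and Lemma \ref{lem:H1} provides a global solution $u$. We bound it in terms of $A_1$ alone. Let $v$ and $R$ be given by \eqref{defv}; they lie in $C^1(\R;H^m)$ for every $m$. The function $w=u-v$ satisfies
\begin{equation}\label{w}
i\partial_tw+\Delta w=F(u)-R,\qquad w(0)=h+\Lambda\big(\Pi-\psi(D/N)\big)\phi .
\end{equation}

\subsection{Energy estimate}

\begin{lem}\label{lem:energy}
There is $N=N(d,p,s,A_1)$ for which
\begin{equation}\label{apriori}
\|w\|_{L^\infty_tH^1_x}+\|u\|_{L^\infty_tL^{p+2}_x}\lesssim1,\qquad
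|u(t,x)|^p\lesssim|x|^{-2}\quad\text{for }t\ge0,\ |x|\ge\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
Until $N$ is chosen, constants do not depend on it. Conservation of mass and \eqref{v1} give $\|w(t)\|_{L^2}\lesssim1$. Define
\begin{equation}\label{modE}
\mathcal E(t)=\frac12\|\nabla w\|_{L^2}^2+\frac1{p+2}\|u\|_{L^{p+2}}^{p+2}=E(u)+\langle u,\Delta v\rangle-\frac12\langle v,\Delta v\rangle .
\end{equation}
The symbol of $\Pi-\psi(D/N)$ is bounded and supported in $[0,2N]$, so $\|w(0)\|_{H^1}\lesssim N^{1-s}$. Also $\|u_0\|_{L^{p+2}}\lesssim1$, because $H^1\subset L^{p+2}$ and $\Lambda\Pi\phi$ is bounded in $L^2\cap L^\infty$. Thus
$$
\mathcal E(0)\lesssim N^{2-2s}.
$$

Since $E(u)$ is constant and $u\in C^1(\R;H^{-1})$, the last expression in \eqref{modE} is continuously differentiable, and
$$
\mathcal E'=\langle\partial_tu,\Delta v\rangle+\langle\Delta w,\partial_tv\rangle
=\langle i\Delta u-iF(u),\Delta v\rangle+\langle\Delta w,i\Delta v-iR\rangle .
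$$
The terms with two Laplacians add up to $\langle i\Delta(u-w),\Delta v\rangle=\langle i\Delta v,\Delta v\rangle=0$. By Lemma \ref{lem:radial}(c), $u(t)$ is bounded on $|x|>\frac18$, so $F(u(t))$ is in $H^1$ there. We may therefore integrate by parts to obtain
\begin{equation}\label{Eprime}
\mathcal E'=\langle i\nabla F(u),\nabla v\rangle+\langle\nabla w,i\nabla R\rangle .
\end{equation}

Suppose that $\mathcal E\le N$ on $[0,t_1]$. On this interval $\|\nabla w\|_{L^2}\lesssim N^{1/2}$, so Lemma \ref{lem:radial}(c) and \eqref{v1} give $|u|\lesssim N^{1/4}|x|^{-\nu}$. Since $p\le4$ and $p\nu\ge2$,
\begin{equation}\label{potential}
|u|^p\lesssim N|x|^{-2}\qquad\text{for }|x|\ge\tfrac14 .
\end{equation}
This region contains the support of $v$, and $|\nabla F(u)|\lesssim|u|^p(|\nabla w|+|\nabla v|)$. Hence \eqref{Eprime} gives
$$
|\mathcal E'|\lesssim N^{\frac32}\big\||x|^{-2}\nabla v\big\|_{L^2}+N\big\||x|^{-1}\nabla v\big\|_{L^2}^2+N^{\frac12}\|\nabla R\|_{L^2}.
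$$
Integrating and using \eqref{v2} and \eqref{v3}, we find
$$
\sup_{[0,t_1]}\mathcal E\lesssim N^{2-2s}+N^{\frac32-s}+N^{\frac12-s},
$$
with a constant independent of $t_1$. As $s>\frac12$, each exponent is less than $1$. Fix $N$ so large that $\mathcal E(0)\le N/2$ and the last bound is at most $N/2$. By continuity, $\mathcal E\le N$ on all of $\R^+$. This and \eqref{potential} prove \eqref{apriori}.
\end{proof}

\subsection{Morawetz and space-time estimates}
We keep this value of $N$.

\begin{lem}\label{lem:spacetime}
We have $\|u\|_X+\|\nabla w\|_S\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{v1} and \eqref{apriori}, $\|u\|_{L^\infty_tH^{1/2}_x}\lesssim1$. So the right side of \eqref{Morawetz} is $O(1)$. By \eqref{apriori} we also have
$$
\int|x||u|^{p+2}\,dx\lesssim\int_{|x|\le1}|u|^{p+2}\,dx+\int_{|x|\ge1}|u|^2\,dx\lesssim1 .
$$
The Cauchy--Schwarz inequality now gives
$$
\int_0^\infty\|u(t)\|_{L^{p+2}}^{2(p+2)}\,dt\le\int_0^\infty\Big(\int\frac{|u|^{p+2}}{|x|}\,dx\Big)\Big(\int|x||u|^{p+2}\,dx\Big)\,dt\lesssim1 .
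$$
Since $k\ge2(p+2)$ and $\|u\|_{L^\infty_tL^{p+2}_x}\lesssim1$, it follows that $\|u\|_X\lesssim1$.

Next, by \eqref{apriori} and the support of $v$,
\begin{equation}\label{chain}
|\partial_jF(u)|\lesssim|u|^p|\partial_jw|+|x|^{-2}|\nabla v|,\qquad j=1,\dots,d .
\end{equation}
Differentiate \eqref{w} and apply Lemma \ref{lem:absorb} with $z=\partial_jw$, $b=Cu$ and $H=C|x|^{-2}|\nabla v|+|\nabla R|$. By \eqref{v2}, we get $\|\nabla w\|_S\lesssim1$.
\end{proof}

\subsection{End of the proof}
Now let $u_0$ be any function of the form \eqref{data}, and let $v$ be given by \eqref{defv}.

\smallskip
\noindent\emph{Existence and uniqueness.} By translating $\phi$ to the right, mollifying and truncating, choose $\phi_n\in C_c^\infty(1,\infty)$ which satisfy \eqref{data} and tend to $\phi$ in $H^s(\R)$. Let $u_n=v_n+w_n$ be the solution with data $h+\Lambda\Pi\phi_n$. Lemmas \ref{lem:energy} and \ref{lem:spacetime} hold with the same $N$ and the same constants for all $n$. By Corollary \ref{cor:Lip}, $\|u_n\|_S\lesssim1$, and $u_n$ converges in $S$ to some $u\in C(\R^+;L^2)$. Also $v_n\to v$ in $L^\infty_tH^s_x$. With $w=u-v$, weak lower semicontinuity gives
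\begin{equation}\label{limit}
\|u\|_S+\|u\|_X+\|\nabla w\|_S\lesssim1 .
\end{equation}
The pointwise bound in \eqref{apriori} persists almost everywhere. By \eqref{Holder}, $F(u_n)\to F(u)$ in $S'$, so $u$ solves \eqref{NLS}. It is the only solution in $C(\R^+;L^2)\cap X(\R^+)$, again by Corollary \ref{cor:Lip}.

\smallskip
\noindent\emph{Regularity and scattering.} By \eqref{v2} and \eqref{limit}, $u(t)\in H^1_{\mathrm{loc}}$ for almost every $t$, and the right side of \eqref{chain} belongs to $S'$ by \eqref{Holder}. The chain rule thus gives \eqref{chain} for $u$, and
$$
\|F(u)\|_{S'}+\|\nabla F(u)\|_{S'}\lesssim1 .
$$
Write
$$
u(t)=e^{it\Delta}\big(u_0+\mathcal D(t)\big),\qquad\mathcal D(t)=-i\int_0^te^{-i\tau\Delta}F(u(\tau))\,d\tau .
$$
By \eqref{Str},
$$
\|\mathcal D(t_2)-\mathcal D(t_1)\|_{H^1}\lesssim\|F(u)\|_{S'([t_1,t_2])}+\|\nabla F(u)\|_{S'([t_1,t_2])}.
$$
The time exponents in $S'$ are finite. Hence $\mathcal D:\R^+\to H^1$ is continuous, satisfies $\|\mathcal D(t)\|_{H^1}\lesssim1$, and has a limit $\mathcal D(\infty)$ in $H^1$. Therefore $u\in C(\R^+;H^s)$, and \eqref{scatter} holds with $u^+=u_0+\mathcal D(\infty)\in H^s$.

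\smallskip
\noindent\emph{Continuous dependence.} Let $\tilde u(t)=e^{it\Delta}(\tilde u_0+\tilde{\mathcal D}(t))$ be the solution for a second datum of the form \eqref{data}. The difference $\mathcal D(t)-\tilde{\mathcal D}(t)$ is $O(1)$ in $H^1$. By Corollary \ref{cor:Lip}, it is $O(\|u_0-\tilde u_0\|_{L^2})$ in $L^2$. Interpolating, and using $\|u_0-\tilde u_0\|_{H^s}\lesssim1$, we obtain
$$
\sup_{t\ge0}\|u(t)-\tilde u(t)\|_{H^s}\lesssim\|u_0-\tilde u_0\|_{H^s}+\|u_0-\tilde u_0\|_{L^2}^{1-s}\lesssim\|u_0-\tilde u_0\|_{H^s}^{1-s}.
$$
This is the first inequality in \eqref{holder}. The second follows from the boundedness assertion in Proposition \ref{prop:structure}. The theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{BSW} R. Bai, J. Shen and Y. Wu, \emph{Large global solutions for energy-critical nonlinear Schr\"odinger equation}, arXiv:2112.15092.

\bibitem{BDSW} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, \emph{Large global solutions for nonlinear Schr\"odinger equations II, mass-supercritical, energy-subcritical cases}, Comm. Math. Phys. 382 (2021), 173--237; arXiv:1811.04378.

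\bibitem{BDSW3} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, \emph{Large global solutions for nonlinear Schr\"odinger equations III, energy-supercritical cases}, arXiv:1901.07709.

\bibitem{BS} M. Beceanu and A. Soffer, \emph{Large outgoing solutions to supercritical wave equations}, arXiv:1601.06335.

\bibitem{Bo} J. Bourgain, \emph{Scattering in the energy space and below for 3D NLS}, J. Anal. Math. 75 (1998), 267--297.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

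\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d=2,3$ and $u_0$ is radial}, Camb. J. Math. 7 (2019), 283--318.

\bibitem{DLM} B. Dodson, J. L\"uhrmann and D. Mendelson, \emph{Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation}, Adv. Math. 347 (2019), 619--676.

\bibitem{En} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. 61 (1978), 285--291.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985), 363--401.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, \emph{Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$}, Comm. Partial Differential Equations 44 (2019), 51--71; arXiv:1707.09051.

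\bibitem{KTV} R. Killip, T. Tao and M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. 11 (2009), 1203--1258.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher}, Anal. PDE 1 (2008), 229--266; arXiv:0708.0849.

\bibitem{LS} J.-E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{Mu} J. Murphy, \emph{The defocusing $\dot H^{1/2}$-critical NLS in high dimensions}, Discrete Contin. Dyn. Syst. 34 (2014), 733--748; arXiv:1212.6816.

\bibitem{Sp} M. Spitz, \emph{Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schr\"odinger equation with supercritical data}, arXiv:2110.11051.

\bibitem{St} W. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

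\bibitem{SZ} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48; arXiv:math/0309428.

\end{thebibliography}

\end{document}
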